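\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsthm}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\begin{document}
\title[A Pigeonhole Proof For Weak Delta-Systems]{A Pigeonhole Proof Of The Capset Bound For Weak Delta-Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Three distinct sets form a \emph{weak $\Delta$-system} when their pairwise intersections are equally large. Naslund proved that a family $\mathcal{F}$ of subsets of $\{1,\dots,n\}$ with no such triple has at most $(\frac{2}{3}\Theta(C)+o(1))^{n}$ members, $\Theta(C)$ being the capset capacity. We reduce the proof to one application of the pigeonhole principle. It gives, for every $n$,
\[
|\mathcal{F}|\leq(n+1)^{2}\left(\frac{2}{3}\right)^{n}C_{n},
\]
where $C_{n}$ is the maximum size of a capset in $\mathbb{F}_{3}^{n}$.
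\end{abstract}

\maketitle

\section{Introduction}

Distinct sets $A_{1},\dots,A_{k}$, with $k\geq3$, form a \emph{sunflower}, or \emph{$\Delta$-system}, when the intersections $A_{i}\cap A_{j}$ with $i\neq j$ all coincide. They form a \emph{weak $\Delta$-system} when the sizes of these intersections coincide. The first notion comes from Erd\H{o}s and Rado \cite{ER}, and the second from Erd\H{o}s, Milner and Rado \cite{EMR}. We are concerned only with $k=3$, and we write $G_{3}(n)$ for the maximum number of subsets of $\{1,\dots,n\}$ of which no three form a weak $\Delta$-system.

The problem of estimating $G_{3}(n)$ was raised by Erd\H{o}s and Szemer\'{e}di \cite{ES}. A construction of Kostochka and R\"{o}dl \cite{KR} gives $G_{3}(n)\geq2^{c(n\log n)^{1/3}}$ for some $c>0$. In the other direction, Frankl and R\"{o}dl \cite{FR} showed that $G_{3}(n)$ is exponentially smaller than $2^{n}$, and the sunflower bound of Naslund and Sawin \cite{NS} gives $G_{3}(n)\leq(1.8898\ldots+o(1))^{n}$.

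Alon, Shpilka and Umans \cite{ASU} connected sunflowers with \emph{capsets}, the subsets of $\mathbb{F}_{3}^{n}$ in which no three distinct vectors sum to zero. If $C_{n}$ is the maximum size of such a set, the \emph{capset capacity} is
\[
\Theta(C)=\limsup_{n\rightarrow\infty}C_{n}^{1/n}.
\]
The theorem of Ellenberg and Gijswijt \cite{EG}, which builds on work of Croot, Lev and Pach \cite{CLP}, states that
\begin{equation}
\Theta(C)\leq\frac{3}{8}\sqrt[3]{207+33\sqrt{33}}=2.7551\ldots.\label{eq:EG}
\end{equation}
The purpose of this note is to give a simpler proof of the following result.

\begin{thm}[Naslund \cite{N}]
\label{thm:main}Every family $\mathcal{F}$ of subsets of an $n$-element set with no weak $\Delta$-system satisfies
\begin{equation}
|\mathcal{F}|\leq\left(\frac{2}{3}\Theta(C)+o(1)\right)^{n},\label{eq:capacity}
\end{equation}
and therefore
\begin{equation}
|\mathcal{F}|\leq\left(\frac{1}{4}\sqrt[3]{207+33\sqrt{33}}+o(1)\right)^{n}=(1.8367\ldots+o(1))^{n}.\label{eq:numerical}
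\end{equation}
\end{thm}

To our knowledge, the proof in \cite{N} is the only earlier proof of (\ref{eq:capacity}). Kupavskii, Sagdeev and Zakharov \cite{KSZ} later gave explicit bounds for all $k$, with base about $1.879$ for $k=3$. Costa and Della Fiore \cite{CD} recently used a polynomial argument to lower the base in (\ref{eq:numerical}) to $1.7605\ldots$. Deducing (\ref{eq:capacity}) from their bound would require $\Theta(C)>2.64$, while the known lower bounds for $\Theta(C)$ are close to $2.22$ (see \cite{Lu}).

We obtain Theorem \ref{thm:main} from an inequality that holds in each dimension.

\begin{thm}
\label{thm:finite}If $n\geq1$ and $\mathcal{F}$ is a family of subsets of $\{1,\dots,n\}$ with no weak $\Delta$-system, then
\begin{equation}
3^{n}|\mathcal{F}|\leq(n+1)^{2}\,2^{n}\,C_{n}.\label{eq:finite}
\end{equation}
\end{thm}

Naslund's argument passes through two further extremal problems. It moves from weak $\Delta$-systems to equilateral triangles in $\{0,1\}^{n}$, and then, by a density lemma, to sunflowers in the layer of weight $n/3$. A sunflower-free subset of that layer is lifted to a capset, and the size of the lift is compared with the size of the layer by Stirling's formula.

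We keep three ideas from \cite{N}: fixing the sizes of sets, translating in the cube (as in the Bassalygo--Elias argument of coding theory \cite{B}), and sending a ternary vector to its set of zeros. The change is in what is counted. Instead of selecting a layer and lifting it, we pair every member of $\mathcal{F}$ with every vector of $\mathbb{F}_{3}^{n}$, and $(2/3)^{n}$ appears as the ratio of $2^{n}$ translates to $3^{n}$ vectors. There is then no weight to choose, no layer or lift to count, and no intermediate problem to solve. Stirling's formula, the reduction to $3\mid n$, the inequality $C_{n}\leq\Theta(C)^{n}$ and the separate treatment of degenerate triples all become unnecessary.

The proof of (\ref{eq:capacity}) uses no outside result. As in \cite{N}, the bound (\ref{eq:EG}) serves only to supply the number in (\ref{eq:numerical}).

\begin{proof}[Proof of Theorem \ref{thm:main} from Theorem \ref{thm:finite}]
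Label the ground set $1,\dots,n$ and take $n$th roots in (\ref{eq:finite}):
\[
|\mathcal{F}|^{1/n}\leq\frac{2}{3}\,(n+1)^{2/n}\,C_{n}^{1/n}.
\]
The right side has limit superior $\frac{2}{3}\Theta(C)$, which proves (\ref{eq:capacity}). Substituting (\ref{eq:EG}) gives (\ref{eq:numerical}).
\end{proof}

\section{Coloring Pairs of Sets and Vectors}

We need one observation about zeros of ternary vectors, after which Theorem \ref{thm:finite} follows from the pigeonhole principle. For $x\in\mathbb{F}_{3}^{n}$ put $Z(x)=\{i:x_{i}=0\}$, and write $\oplus$ for the symmetric difference of sets.

\begin{lem}
\label{lem:zeros}Suppose that $x,y,z\in\mathbb{F}_{3}^{n}$ are distinct, that $x+y+z=0$, and that $|Z(x)|=|Z(y)|=|Z(z)|$. Then
\[
|Z(x)\oplus Z(y)|=|Z(y)\oplus Z(z)|=|Z(z)\oplus Z(x)|>0.
\]
\end{lem}

\begin{proof}
In each coordinate, the three entries are either all equal or are $0,1,2$ in some order. Let $D$ be the set of coordinates of the second kind, which is nonempty as the vectors are distinct. The three zero sets agree outside $D$, and each point of $D$ lies in exactly one of them. Having equal sizes, they each contain $|D|/3$ points of $D$. Hence any two of them differ in exactly $2|D|/3$ points.
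\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Give each pair $(A,x)\in\mathcal{F}\times\mathbb{F}_{3}^{n}$ the color
\[
\bigl(|A|,\ |Z(x)|,\ A\oplus Z(x)\bigr).
\]
There are $3^{n}|\mathcal{F}|$ pairs and at most $(n+1)^{2}2^{n}$ colors. So if (\ref{eq:finite}) fails, more than $C_{n}$ pairs share a color $(a,w,T)$. Each of these pairs is determined by its vector $x$, since its set must be $A_{x}=T\oplus Z(x)$. We thus have more than $C_{n}$ different vectors, and some three distinct ones $x,y,z$ sum to zero.

Now $A_{x}\oplus A_{y}=Z(x)\oplus Z(y)$, and likewise for $y,z$ and for $z,x$. All three zero sets have size $w$, so by Lemma \ref{lem:zeros} these symmetric differences have a common size $d>0$. Hence $A_{x},A_{y},A_{z}$ are distinct members of $\mathcal{F}$. Each has size $a$, so any two meet in exactly $a-d/2$ points. They form a weak $\Delta$-system, a contradiction.
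\end{proof}

The entry $|A|$ of the color was used only to pass from distances to intersections. Omitting it shows that a subset of $\{0,1\}^{n}$ with no three distinct points at equal pairwise distances has at most $(n+1)(2/3)^{n}C_{n}$ elements. This recovers Naslund's bound for sets without equilateral triangles \cite[Theorem 2]{N} as well.

\end{document}
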